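\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb R}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[A Short Proof of Weighted Poincar\'e Inequalities]
{\bfseries A Short Proof of Weighted Poincar\'e Inequalities for
Non-local Dirichlet Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu_V$ be a probability measure on $\R^d$ with density proportional to
$e^{-V}$. Under a decay condition on $e^{-V}$, X.\ Chen and J.\ Wang used
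Lyapunov functions to show that the form
$$
\iint\frac{(f(y)-f(x))^2}{|y-x|^{d+\alpha}}\,e^{-\delta|y-x|}\,dy\,\mu_V(dx)
$$
satisfies a Poincar\'e inequality with weight
$e^{V(x)-\delta|x|}(1+|x|)^{-d-\alpha}$. We prove their theorem in a few lines,
from the triangle inequality and one application of the Cauchy--Schwarz
inequality. The point is that the inner integral, at any single $x$, already
controls the weighted variance.

The proof needs a weaker hypothesis and gives an explicit constant. It also
yields their criteria for general jump kernels and for forms of Girsanov type,
with several assumptions removed.

\medskip
\noindent\textbf{Keywords:} Weighted Poincar\'e inequality; non-local Dirichlet
form; tempered stable kernel.

\medskip
\noindent\textbf{MSC 2020:} 26D10; 60J46; 60J76.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Background on Weighted Inequalities for Fractional Dirichlet Forms}
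Throughout, $V:\R^d\to\R$ is measurable and locally bounded, $e^{-V}$ is bounded
and integrable, and $C_V$ is the constant that makes
$\mu_V(dx):=C_Ve^{-V(x)}\,dx$ a probability measure. Given $\alpha\in(0,2)$,
$\delta\ge0$ and a bounded measurable function $f$, put
$$
\Gamma(f)(x):=\int\frac{(f(y)-f(x))^2}{|y-x|^{d+\alpha}}\,e^{-\delta|y-x|}\,dy,
\qquad
D_{\alpha,V,\delta}(f,f):=\int\Gamma(f)\,d\mu_V,
$$
where the value $+\infty$ is allowed. We write $C_b^\infty(\R^d)$ for the smooth
functions that are bounded together with all their derivatives.

Mouhot, Russ and Sire \cite{MRS} proved by harmonic analysis that, for some
$\delta>0$, the form $D_{\alpha,V,\delta}$ satisfies a Poincar\'e inequality with
weight $1+|\nabla V|^\alpha$. They assumed that $V\in C^2(\R^d)$ and that
$s|\nabla V|^2-\Delta V\to\infty$ at infinity for some $s<1/2$. Gressman
\cite{Gr} extended this result to general measure spaces and to jumps of bounded
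length. For $\delta=0$, criteria for the Poincar\'e inequality and for its weak
and super versions are due to F.-Y.\ Wang and J.\ Wang \cite{WW}.

Chen and Wang \cite{CW} obtained an inequality that holds for a prescribed
$\delta$, requires no smoothness of $V$, and typically has a much larger weight
than the one in \cite{MRS}. This note gives a short proof of their theorem. All
references to \cite{CW} are to the arXiv version of July 2012.

\subsection{Weighted Poincar\'e Inequalities for $D_{\alpha,V,\delta}$:
Simplification of the Work in \cite{CW}}
Here is the theorem in question.

\begin{theorem}[{\cite[Theorem 1.1]{CW}}]\label{thm-main}
Let $\delta>0$ and $\alpha\in(0,2)$. If
\begin{equation}\label{decay}
\limsup_{|x|\to\infty}\Big[\Big(\sup_{|z|\ge|x|}e^{-V(z)}\Big)
e^{\delta|x|}|x|^{d+\alpha-\alpha_0}\Big]=0
\end{equation}
for some $\alpha_0\in(0,1)$, then for some constant $C>0$ and every
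$f\in C_b^\infty(\R^d)$,
\begin{equation}\label{wpi}
\int\big(f(x)-\mu_V(f)\big)^2\frac{e^{V(x)-\delta|x|}}{(1+|x|)^{d+\alpha}}
\,\mu_V(dx)\le C\,D_{\alpha,V,\delta}(f,f).
\end{equation}
\end{theorem}

Our argument proves a stronger, pointwise statement. To formulate it, introduce
the integrable function
$$
w(x):=\frac{e^{-\delta|x|}}{(1+|x|)^{d+\alpha}}.
$$
The left hand side of \eqref{wpi} equals $C_V\int(f-\mu_V(f))^2w\,dx$.

\begin{theorem}\label{thm-point}
Let $\delta\ge0$ and $\alpha\in(0,2)$, and assume that
\begin{equation}\label{integr}
K:=C_V\Big(\int w\,dx\Big)^{1/2}\Big(\int\frac{e^{-2V}}{w}\,dx\Big)^{1/2}<\infty .
\end{equation}
Then for every bounded measurable $f$ and every $x\in\R^d$,
\begin{equation}\label{point}
w(x)\int\big(f(y)-\mu_V(f)\big)^2w(y)\,dy\le(1+K)^2\,\Gamma(f)(x).
\end{equation}
Consequently, \eqref{wpi} holds for all such $f$ with
$C=C_V(1+K)^2/\mu_V(w)$.
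\end{theorem}

Let us compare with earlier arguments. The proof in \cite{CW} identifies the
generator of a truncated form (Section 2 there), establishes a drift estimate for
the function $1+|x|^{\alpha_0}$ (Lemma 4.3), and converts it into an inequality
with a local error term (Proposition 3.2). The error is then removed by a local
Poincar\'e inequality and an absorption argument (Lemma 3.4 and Theorem 3.6). The
same scheme is applied in \cite{CW2} to forms having only small or only large
jumps. The proof below uses no generator, Lyapunov function, localization or
absorption.

The closest elementary argument that we know of is due to J.\ Wang
\cite[proof of Theorem 1.1(3)]{W}; an unweighted variant appears in
\cite[Section 1.3, comment 2]{Gr}. For a jump kernel $\rho(|x-y|)$, it uses
Jensen's inequality and symmetrization to obtain the Poincar\'e inequality with
weight $\omega$, provided that
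$$
\big(e^{V(x)}+e^{V(y)}\big)\rho(|x-y|)\ge\omega(x)+\omega(y),\qquad x\ne y.
$$
This criterion does not give Theorem \ref{thm-main} for any $V$. Indeed, for
$\omega=ce^Vw$ and $y=-x$ it requires
$e^{-2\delta|x|}(2|x|)^{-d-\alpha}\ge cw(x)$, which fails for large $|x|$ when
$\delta>0$.

The next example shows that \eqref{integr} is strictly weaker than
\eqref{decay}.

\begin{example}
Let $\delta>0$ and $V(x)=\lambda(1+|x|^2)^{1/2}$ with $\lambda>0$. Then
\eqref{decay} holds exactly when $\lambda>\delta$, whereas \eqref{integr} holds
exactly when $\lambda>\delta/2$. The gain in this example is the pointwise
estimate \eqref{point}. For $\lambda\le\delta$ the weight in \eqref{wpi} is
bounded, so \eqref{wpi} itself also follows from the Poincar\'e inequality in
\cite[Section 1.3, comment 1]{Gr}.
\end{example}

\subsection{Weighted Poincar\'e Inequalities for $D_{\alpha,V,0}$: Consequences
and Sharpness}
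Since \eqref{point} holds at every point, we are free to integrate it against
measures other than $\mu_V$.

\begin{corollary}\label{cor}
Let $\delta=0$ and $\alpha\in(0,2)$, and let \eqref{decay} hold for some
$\alpha_0\in(0,\alpha/2)$. Then for each continuous $\omega:\R^d\to(0,\infty)$
there is a constant $C>0$ such that for every $f\in C_b^\infty(\R^d)$,
$$
\int\big(f(x)-\mu_V(f)\big)^2\frac{e^{V(x)}}{(1+|x|)^{d+\alpha}}\,\mu_V(dx)
\le C\int\omega\,\Gamma(f)\,d\mu_V .
$$
\end{corollary}

For $\omega=1$ this is the inequality of \cite[Theorem 1.4]{CW}. For general
$\omega$ it is \cite[Proposition 1.7]{CW}, where the stronger condition
$\liminf_{|x|\to\infty}e^{V(x)}|x|^{-d-\alpha}>0$ is assumed.

For measures of Cauchy type, condition \eqref{integr} gives the exact threshold.
The sufficiency part of the following statement is \cite[Example 1.5]{CW}.

\begin{proposition}\label{prop}
Let $\delta=0$, $\alpha\in(0,2)$ and
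$V(x)=\frac{d+\varepsilon}{2}\log(1+|x|^2)$ with $\varepsilon>0$. Then
\eqref{wpi} holds on $C_b^\infty(\R^d)$ with some constant $C$ if and only if
\eqref{integr} holds, that is, if and only if $\varepsilon>\alpha/2$.
\end{proposition}

The whole proof of Theorems \ref{thm-main} and \ref{thm-point} is in Section
\ref{sec-main}. Section \ref{sec-zero} treats the two statements about
$\delta=0$. In Section \ref{sec-gen} the same argument is applied to the general
forms studied in \cite{CW}.

\section{Weighted Poincar\'e Inequalities via a Product Lower Bound for the
Kernel}

\subsection{Proofs of the Main Theorems}\label{sec-main}
The following lemma replaces the mean of $f$ by any one of its values.

\begin{lemma}\label{lem}
Let $\mu(dy)=m(y)\,dy$ be a probability measure on $\R^d$, and let $u>0$ be a
measurable function with
$K:=\big(\int u\,dy\big)^{1/2}\big(\int m^2/u\,dy\big)^{1/2}<\infty$. Then for
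every bounded measurable $f$ and every $x\in\R^d$,
$$
\int\big(f(y)-\mu(f)\big)^2u(y)\,dy\le(1+K)^2\int\big(f(y)-f(x)\big)^2u(y)\,dy .
$$
\end{lemma}

\begin{proof}
Let $\|\cdot\|$ be the norm of $L^2(u\,dy)$, so that $K=\|1\|\,\|m/u\|$, and put
$g:=f-f(x)$. By the Cauchy--Schwarz inequality, $|\mu(g)|\le\|m/u\|\,\|g\|$.
Hence
\[
\|f-\mu(f)\|=\|g-\mu(g)\|\le\|g\|+|\mu(g)|\,\|1\|\le(1+K)\|g\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-point}]
Since $|y-x|\le|x|+|y|\le(1+|x|)(1+|y|)$, we have
\begin{equation}\label{product}
w(x)w(y)\le\frac{e^{-\delta|y-x|}}{|y-x|^{d+\alpha}},\qquad x\ne y.
\end{equation}
Lemma \ref{lem} with $\mu=\mu_V$ and $u=w$ therefore gives
\begin{align*}
w(x)\int\big(f(y)-\mu_V(f)\big)^2w(y)\,dy
&\le(1+K)^2\int\big(f(y)-f(x)\big)^2w(x)w(y)\,dy\\
&\le(1+K)^2\,\Gamma(f)(x).
\end{align*}
This is \eqref{point}. Integrating it against $\mu_V(dx)$ and multiplying by
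$C_V/\mu_V(w)$, we get \eqref{wpi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By \eqref{decay} and the boundedness of $e^{-V}$, there is a constant $c$ with
$e^{-V(x)}\le c(1+|x|)^{\alpha_0}w(x)$ for all $x$. Thus
\begin{equation}\label{check}
\frac{e^{-2V(x)}}{w(x)}\le c^2e^{-\delta|x|}(1+|x|)^{2\alpha_0-d-\alpha}.
\end{equation}
The right hand side is integrable because $\delta>0$, so Theorem
\ref{thm-point} applies.
\end{proof}

\begin{remark}
The ingredients are familiar. The bound \eqref{product} is a form of Peetre's
inequality. For $u=m$, Lemma \ref{lem} is the standard change of centering
constant, as in \cite[Section 1.3, comment 5]{Gr}. The integrability condition
\eqref{integr} is, in equivalent form, one of the hypotheses of
\cite[Theorem 4.1]{CW}, and it is also used there to bound a mean by the
Cauchy--Schwarz inequality; see the proof of \cite[Theorem 3.6]{CW}. What we add
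is the observation that, after centering at $f(x)$, this condition suffices by
itself.
\end{remark}

\subsection{The Case $\delta=0$}\label{sec-zero}
We now prove the remaining statements of the introduction.

\begin{proof}[Proof of Corollary \ref{cor}]
The bound \eqref{check} remains valid for $\delta=0$, and its right hand side is
integrable because $2\alpha_0<\alpha$. Hence \eqref{point} holds. Integrate it
against $(\omega(x)\wedge1)\,\mu_V(dx)$, and note that
$0<\mu_V((\omega\wedge1)w)\le1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Here $e^{-2V}/w$ is comparable to $(1+|x|)^{\alpha-2\varepsilon-d}$. So
\eqref{integr} is equivalent to $\varepsilon>\alpha/2$, and in that case Theorem
\ref{thm-point} gives \eqref{wpi}.

Suppose now that $\varepsilon\le\alpha/2$. Fix a smooth probability density
$\varphi$ supported in the unit ball. For $R>2$ set
$$
h_R(x):=(|x|\wedge R)^{\alpha/2},\qquad f_R:=h_R*\varphi\in C_b^\infty(\R^d).
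$$
The constants $c_i>0$ below do not depend on $R$. From
$|h_R(x+z)-h_R(x)|\le(|z|\wedge R)^{\alpha/2}$ and $\int\nabla\varphi\,dx=0$, we
get $|f_R-h_R|\le1$, $|\nabla f_R|\le\int|\nabla\varphi|\,dx$, and
$$
\big(f_R(x+z)-f_R(x)\big)^2\le c_1\min\big\{|z|^2,\,|z|^\alpha,\,R^\alpha\big\}.
$$
Integrating against $|z|^{-d-\alpha}\,dz$ shows that $\Gamma(f_R)\le c_2\log R$
everywhere, and hence $D_{\alpha,V,0}(f_R,f_R)\le c_2\log R$. On the other hand,
$f_R\le2$ on the unit ball, while
$$
\mu_V(f_R)\ge\mu_V(h_R)-1\ge c_3\int_1^Rr^{\alpha/2-\varepsilon-1}\,dr-1
\ge c_3\log R-1 .
$$
For large $R$, the left hand side of \eqref{wpi} with $f=f_R$ is thus at least
$c_4(\log R)^2$. Letting $R\to\infty$, we see that \eqref{wpi} fails.
\end{proof}

\section{Weighted Poincar\'e Inequalities for General Jump
Kernels}\label{sec-gen}

Let $\rho:(0,\infty)\to(0,\infty)$ be measurable with
$\int_1^\infty\rho(r)r^{d-1}\,dr<\infty$. Following \cite{CW}, put
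$$
\gamma(r):=\inf_{0<s\le r+1}\rho(s),\qquad r\ge0,
$$
and let $B$ be the closed unit ball. The function $\gamma$ is non-increasing, and
$\gamma(|y|)\le\rho(1)\wedge\rho(|y|)$ for $y\ne0$. Hence $\gamma(|\cdot|)$ is
bounded and integrable on $\R^d$. The role of \eqref{product} is now played by
\begin{equation}\label{product2}
\gamma(|y|)\le\rho(|x-y|),\qquad x\in B,\ y\ne x .
\end{equation}
We use the convention $1/0=\infty$.

\subsection{The Form $D_{\rho,V}$}
Consider first
$$
D_{\rho,V}(f,f):=\iint\big(f(y)-f(x)\big)^2\rho(|x-y|)\,dy\,\mu_V(dx).
$$

\begin{theorem}\label{thm-rho}
If $\int_{B^c}e^{-2V(x)}\gamma(|x|)^{-1}\,dx<\infty$, then for some $C>0$ and
every bounded measurable $f$,
$$
\int\big(f(x)-\mu_V(f)\big)^2e^{V(x)}\gamma(|x|)\,\mu_V(dx)\le C\,D_{\rho,V}(f,f).
$$
\end{theorem}

\begin{proof}
As $\gamma$ is non-increasing, the hypothesis forces $\gamma>0$ everywhere, and
$\gamma(|x|)^{-1}\le\gamma(1)^{-1}$ on $B$. So Lemma \ref{lem} applies with
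$\mu=\mu_V$ and $u=\gamma(|\cdot|)$. With the corresponding constant $K$, it
gives by \eqref{product2}, for each $x\in B$,
$$
\int\big(f(y)-\mu_V(f)\big)^2\gamma(|y|)\,dy
\le(1+K)^2\int\big(f(y)-f(x)\big)^2\rho(|x-y|)\,dy .
$$
Integrate over $B$ against $\mu_V(dx)$.
\end{proof}

\subsection{The Form of Girsanov Type}
Let $\mu_{2V}$ be the probability measure with density proportional to
$e^{-2V}$, and set
$$
\widetilde D_{\rho,V}(f,f):=\iint\big(f(y)-f(x)\big)^2\rho(|x-y|)\,
e^{-V(y)}\,dy\,e^{-V(x)}\,dx .
$$

\begin{theorem}\label{thm-gir}
If $\int_{B^c}e^{-3V(x)}\gamma(|x|)^{-1}\,dx<\infty$, then for some $C>0$ and
every bounded measurable $f$,
$$
\int\big(f(x)-\mu_{2V}(f)\big)^2e^{V(x)}\gamma(|x|)\,\mu_{2V}(dx)
\le C\,\widetilde D_{\rho,V}(f,f).
$$
\end{theorem}

\begin{proof}
Again $\gamma>0$. In Lemma \ref{lem} take $\mu=\mu_{2V}$ and
$u=e^{-V}\gamma(|\cdot|)$. Then $u$ is integrable, and so is $m^2/u$, which is a
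multiple of $e^{-3V}/\gamma(|\cdot|)$. By \eqref{product2}, for each $x\in B$,
$$
\int\big(f(y)-\mu_{2V}(f)\big)^2u(y)\,dy
\le(1+K)^2\int\big(f(y)-f(x)\big)^2\rho(|x-y|)e^{-V(y)}\,dy .
$$
Integrate over $B$ against $e^{-V(x)}\,dx$.
\end{proof}

\begin{remark}
Theorems \ref{thm-rho} and \ref{thm-gir} contain
\cite[Theorems 4.1 and 5.1]{CW}. Those results assume in addition that $\rho$ is
continuous, that $\rho$ and $1/\rho$ satisfy integrability conditions near $0$,
and that for some $\alpha_0\in(0,1)$,
$$
\int_1^\infty\rho(r)r^{d+\alpha_0-1}\,dr<\infty,\qquad
\lim_{r\to\infty}\frac{\sup_{|z|\ge r}e^{-V(z)}}{\gamma(r)\,r^{\alpha_0}}=0 .
$$
The last two conditions enter \cite{CW} through the Lyapunov function, which is
why they are not needed here.
\end{remark}

\end{document}
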